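\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}

\title[Asymptotics of Brauer characters of symmetric groups]
{Asymptotics of Brauer characters of symmetric groups via degenerations in tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D^\lambda$ be a simple module of the symmetric group $S_n$ in characteristic $p\le n$, and let $D^{\lambda^*}=D^\lambda\otimes\sgn$. We show that the Brauer character of $D^\lambda$, divided by its degree, satisfies
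$$|\varphi^\lambda(\pi)|\le\left[a\max\left(\frac{\lambda_1}{n},\frac{\lambda_1^*}{n},\frac1{p^{1/3}}\right)\right]^{|\pi|}$$
at every $p$-regular permutation $\pi$. Here $a$ is an absolute constant and $|\pi|$ is the transposition length. A second estimate, in which $p$ does not appear, gives a power saving for each non-trivial cycle of $\pi$. We also show that, in every characteristic, the restriction of $D^\lambda$ to $S_m$ is almost free when $m^5\max(\lambda_1,\lambda_1^*)=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normalized Brauer characters}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. All modules are finite-dimensional. A permutation is \emph{$p$-regular} if its order is prime to $p$. We denote the Brauer character of a $\Bbbk S_n$-module $W\neq0$ by $\Br_W$, and for $p$-regular $\pi$ we put
$$\varphi_W(\pi)=\frac{\Br_W(\pi)}{\dim W}.$$

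The simple modules $D^\lambda$ are labelled by the $p$-regular partitions $\lambda$ of $n$ \cite{James78}. We write $\varphi^\lambda=\varphi_{D^\lambda}$. The Mullineux conjugate $\lambda^*$ is defined by $D^{\lambda^*}\cong D^\lambda\otimes\sgn$. Our estimates will be expressed through
$$A(\lambda)=\max(\lambda_1,\lambda_1^*).$$
In characteristic zero $\lambda^*$ is the transposed diagram, so this quantity becomes the length of the longest row or column. Finally, $|\pi|$ stands for $n$ minus the number of cycles of $\pi\in S_n$.

\subsection{Short history of the problem}
For the normalized \emph{ordinary} characters $\chi^\lambda$ the rate of decay is well understood. Roichman \cite{Roichman} proved that it is exponential in the size of the support. Biane \cite{Biane} found the order $n^{-|\pi|/2}$ for a fixed permutation and balanced diagrams, that is, those with $O(\sqrt n)$ rows and columns. After an intermediate result of Rattan and \'Sniady \cite{RS}, F\'eray and \'Sniady \cite[Theorem 1]{FS} proved that
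\begin{equation}\label{eq:FS}
|\chi^\lambda(\pi)|\le\left[a_0\max\left(\frac{\lambda_1}{n},\frac{\lambda'_1}{n},\frac{|\pi|}{n}\right)\right]^{|\pi|}
\end{equation}
for all $\lambda\vdash n$ and $\pi\in S_n$, with an absolute constant $a_0$. Teyssier \cite{Teyssier} recently removed the term $|\pi|/n$ for a class of diagrams which includes the balanced ones, confirming a conjecture of Moore and Russell. Bounds in terms of the degree were given by Larsen and Shalev \cite{LS}.

All these results start from an exact formula for the characters. No comparable formula is available in characteristic $p$, even for $\dim D^\lambda$. Williamson \cite{Williamson} showed that the decomposition numbers fail to follow the expected pattern even for large primes. Moreover, a bound for a Specht module does not pass to its composition factors, whose Brauer characters may cancel.

There are lower bounds for $\dim D^\lambda$ \cite{KMT}, results on tensor growth \cite{KLT}, and a theory of inductive systems, which records the simple modules occurring in restrictions \cite{Coulembier}. Generation by conjugates \cite{GS} limits the dimensions of eigenspaces. We do not know of a published analogue of \eqref{eq:FS} for Brauer characters.

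\subsection{The main results}
The first theorem provides such an analogue.

\begin{theorem}\label{thm:main}
For some absolute constant $a$ the inequality
$$|\varphi^\lambda(\pi)|\le\left[a\max\left(\frac{A(\lambda)}{n},\frac1{p^{1/3}}\right)\right]^{|\pi|}$$
holds for all primes $p\le n$, all $p$-regular partitions $\lambda$ of $n$ and all $p$-regular $\pi\in S_n$.
\end{theorem}

There is no term $|\pi|/n$, and the theorem is informative for a large fixed prime and $n\to\infty$. For $p\ge (n/A(\lambda))^3$ the bound is $(aA(\lambda)/n)^{|\pi|}$, which is optimal up to the value of $a$ (Section \ref{sec:remarks}). The Mullineux conjugate cannot be replaced by the transpose: the sign module is labelled by a diagram with $p-1$ rows of almost equal length.

For small primes Theorem \ref{thm:main} says nothing. The next two results do not depend on the characteristic.

\begin{theorem}\label{thm:allp}
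There are absolute constants $a,b>0$ such that for every prime $p$, every $p$-regular partition $\lambda$ of $n$ and every $p$-regular $\pi\in S_n$ with $r$ non-trivial cycles,
\begin{equation}\label{eq:allp}
|\varphi^\lambda(\pi)|\le\left[a\max\left(\frac{A(\lambda)}{n},\frac{|\pi|}{n}\right)\right]^{br}.
\end{equation}
If no cycle of $\pi$ is longer than $K$, then
\begin{equation}\label{eq:short}
|\varphi^\lambda(\pi)|\le\left[\frac{4K^3A(\lambda)}{n}+2\sqrt{\frac{Kr}{n}}\right]^{r}.
\end{equation}
\end{theorem}

For permutations of bounded order $r$ is comparable with $|\pi|$. For them \eqref{eq:FS} therefore holds in every characteristic, up to a constant factor in the exponent. For a fixed involution and odd $p$, inequality \eqref{eq:short} gives the full order $O\big((A(\lambda)/n)^{|\pi|}\big)$, because $A(\lambda)\ge\sqrt n$.

The third result concerns the module itself, so it also describes the action of elements of order divisible by $p$.

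\begin{theorem}\label{thm:free}
Let $p$ be any prime, $\lambda$ a $p$-regular partition of $n$, and $m\ge1$. Suppose that $\eta=33\,\big(m^5A(\lambda)/n\big)^{1/3}<1$. Then the restriction of $D^\lambda$ to $S_m$ has a free direct summand of rank
$$\left\lfloor(1-\eta)\frac{\dim D^\lambda}{m!}\right\rfloor.$$
\end{theorem}

\subsection{Tensor space}
Fix a positive integer $A$ and a finite-dimensional vector space $U$. A \emph{word} is a sequence $w=(w_1,\dots,w_n)$ of \emph{letters} from $\{1,\dots,A\}$. By \emph{tensor space} we mean
$$T=(\Bbbk^A)^{\otimes n}\otimes U=\bigoplus_w U_w,$$
where each $U_w$ is a copy of $U$. The group $S_n$ permutes the positions. For a set $J$ of positions, $S_J$ is its symmetric group, and the \emph{$J$-content} of $w$ is the multiset of the letters $w_i$ with $i\in J$.

For a set $\mathcal S$ of words, usually given by a condition, let $T[\mathcal S]=\bigoplus_{w\in\mathcal S}U_w$. For a subspace $Z\subseteq T$ let $\rk_Z(\mathcal S)$ be the dimension of the projection of $Z$ to $T[\mathcal S]$. We say that $Z$ is \emph{graded} by a function $f$ on words if it is the sum of its \emph{pieces} $Z\cap T[f=c]$.

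A real function $\omega$ on words defines the \emph{initial subspace} $\ini_\omega Z$. It is spanned by the non-zero components of highest $\omega$-weight of the vectors of $Z$, and it is graded by $\omega$. A \emph{degeneration} of $Z$ is the result of finitely many such operations. It is a \emph{$J$-degeneration} if all the functions used are $S_J$-invariant.

\subsection{The main tool: a degeneration of small spread}
The \emph{spread} of $Z$ at a position $x$ is
\begin{equation}\label{eq:spread}
\spr_x(Z)=\sum_{c=2}^A\Big(\rk_Z(w_x\ge c)+\rk_Z(w_x<c)-\dim Z\Big).
\end{equation}
Every summand is non-negative, and the spread vanishes exactly when $Z$ is graded by $w_x$.

\begin{theorem}\label{thm:tool}
Let $Z$ be any subspace of $T$ and let $I$ be a set of $j<n$ positions. There are a position $x\notin I$ and an $(I\cup\{x\})$-degeneration $Z'$ of $Z$, whose last step grades it by the $(I\cup\{x\})$-content, such that
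$$\spr_x(Z')\le\frac{jA}{n-j}\,\dim Z.$$
\end{theorem}

This inequality between dimensions holds over any field. It will replace the spectral bounds for Jucys--Murphy elements, which have no meaning in characteristic $p$.

\begin{example}
Let $A=n$, $U=\Bbbk$ and $j=1$, and let $Z$ be the line spanned by the fully antisymmetric tensor. Any $Z'$ as in the theorem is a line whose vectors carry two fixed distinct letters, in both orders, in the positions $I\cup\{x\}$. Its spread is the difference of these letters, so it is at least $1$. The theorem gives the upper bound $n/(n-1)$.
\end{example}

\subsection{Overview of the paper}
Theorem \ref{thm:tool} is proved in Section \ref{sec:degenerations}. In Section \ref{sec:modules} we place the simple modules inside tensor space and obtain two inequalities for them. Section \ref{sec:technical} contains estimates for power sums and for single cycles. The main results are deduced in Section \ref{sec:asymptotics}.

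\section{Degenerations in tensor space}\label{sec:degenerations}

The properties of initial subspaces recalled here are standard in the theory of state polytopes and matroid polytopes \cite{BM,GGMS}.

\subsection{Initial subspaces}
Choose a basis of $U$, so that each coordinate on $T$ belongs to a word. A \emph{base} of $Z$ is a set $B$ of coordinates for which the projection $Z\to\Bbbk^B$ is bijective. Thus the bases index the non-zero Pl\"ucker coordinates of $Z$. For a function $\omega$ on words, $\omega(B)$ denotes the sum of its values over the elements of $B$.

\begin{lemma}\label{lem:initial}
The operation $\ini_\omega$ has the following properties.
\begin{enumerate}
\item[(a)] It preserves dimensions, inclusions and gradings. The pieces of $\ini_\omega Z$ of weight at least $c$ have total dimension $\rk_Z(\omega\ge c)$.
\item[(b)] If a linear operator $Q$ preserves every $T[\omega=c]$, then $Q(\ini_\omega Z)\subseteq\ini_\omega(QZ)$. In particular $\dim Q(\ini_\omega Z)\le\dim QZ$.
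\item[(c)] If $Z$ is $S_J$-stable and $\omega$ is $S_J$-invariant, then $\ini_\omega Z$ is an $S_J$-module with the same composition factors as $Z$.
\item[(d)] The bases of $\ini_\omega Z$ are the bases $B$ of $Z$ which maximize $\omega(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\ini_\omega Z$ is the associated graded space of the filtration $Z\cap T[\omega\le c]$. This gives (a), (b) and (c). For (d), take a basis of $Z$ adapted to this filtration. The highest components of its vectors form a basis of $\ini_\omega Z$. Their exterior product is the highest component of the exterior product of the original vectors.
\end{proof}

\subsection{Properties of the spread}

\begin{lemma}\label{lem:spread}
We have
\begin{equation}\label{eq:width}
\spr_x(Z)=\max_B w_x(B)-\min_B w_x(B),
\end{equation}
where $B$ runs over the bases of $Z$. The spread does not increase under degeneration, and the spread of a graded subspace is the sum of the spreads of its pieces. Furthermore,
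\begin{align}
\sum_c\rk_Z(w_x=c)&\le\dim Z+\spr_x(Z),\label{eq:proj}\\
\sum_c\dim\big(Z\cap T[w_x=c]\big)&\ge\dim Z-\spr_x(Z).\label{eq:inter}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:initial}(a),(d) for $\omega=\pm w_x$, the maximum in \eqref{eq:width} equals $\sum_{c\ge1}\rk_Z(w_x\ge c)$ and the minimum equals $\sum_{c\ge1}(\dim Z-\rk_Z(w_x<c))$. This proves \eqref{eq:width}. Monotonicity then follows from Lemma \ref{lem:initial}(d), and additivity is clear from \eqref{eq:spread}.

The function $\rk_Z$ is submodular, so
$$\rk_Z(w_x\ge c)+\rk_Z(w_x\le c)\ge\rk_Z(w_x=c)+\dim Z.$$
Hence the summand of \eqref{eq:spread} with index $c$ is at least
$$\rk_Z(w_x=c)+\rk_Z(w_x<c)-\rk_Z(w_x\le c).$$
Summing over $c\ge2$ gives \eqref{eq:proj}.

The bases of the annihilator $Z^\perp$ are the complements of the bases of $Z$, so the two spaces have the same spread. Also $\rk_{Z^\perp}(\mathcal S)=\dim T[\mathcal S]-\dim(Z\cap T[\mathcal S])$. Thus \eqref{eq:proj} for $Z^\perp$ is \eqref{eq:inter} for $Z$.
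\end{proof}

\subsection{Moving a set of positions past the others}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
Let $d=\dim Z$ and let $x_1,\dots,x_{n-j}$ be the positions outside $I$. Write $w_I=\sum_{i\in I}w_i$. For real $t$ put
$$\omega_t(w)=t\,w_I+\sum_{i=1}^{n-j}i\,w_{x_i},\qquad f(t)=\max_B\omega_t(B),$$
where $B$ runs over the bases of $Z$. The function $f$ is convex and piecewise linear, with slopes between $0$ and $jAd$. So there is $t\in\{1,\dots,n-j\}$ at which its slope jumps by at most $jAd/(n-j)$. This jump is the difference between the largest and the smallest value of $w_I(B)$ over the bases which maximize $\omega_t$.

Let $x=x_t$ and $J=I\cup\{x\}$. Then $\omega_t$ is $S_J$-invariant. Choose an injective real function $\psi$ of the $J$-content and put $Z'=\ini_\psi\ini_{\omega_t}Z$. Every base of $Z'$ is a base of $Z$ which maximizes $\omega_t$.

Since $Z'$ is graded by the $J$-content, all its bases have the same number of elements of any given $J$-content. Therefore $w_I(B)+w_x(B)$ is the same for all of them. It follows that $w_x(B)$ varies by at most $jAd/(n-j)$, and \eqref{eq:width} completes the proof.
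\end{proof}

\section{Simple modules, antisymmetric tensors and repeated letters}\label{sec:modules}

\subsection{Narrow modules}
We call a $\Bbbk S_n$-submodule $W\subseteq T$ \emph{$A$-narrow} if
\begin{itemize}
\item for $p\ne2$: the module $W\otimes\sgn$ also embeds in a tensor space with $A$ letters;
\item for $p=2$: the module $W$ lies in a projective submodule of $T$.
\end{itemize}
Direct sums of $A$-narrow modules are $A$-narrow. Every $S_J$-stable subspace of an $A$-narrow module is an $A$-narrow $S_J$-module, because the positions outside $J$ can be absorbed in $U$. We will use this remark constantly.

We recall the basic facts on Young modules \cite{James83,Erdmann}. The permutation module $M^\mu$ is the direct sum of an indecomposable module $Y^\mu$, which contains the Specht module $S^\mu$, and of copies of modules $Y^\nu$ with $\nu$ strictly dominating $\mu$. These decompositions lift to characteristic zero, so that each $Y^\mu$ has a well-defined ordinary character. The module $Y^\mu$ is projective if and only if $\mu'$ is $p$-regular.

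\begin{lemma}\label{lem:narrow}
The module $D^\lambda$ is isomorphic to an $A(\lambda)$-narrow module.
\end{lemma}

\begin{proof}
Let $\mu=(\lambda^*)'$. The module $D^{\lambda^*}$ is a self-dual quotient of $S^{\lambda^*}$, and the dual of $S^{\lambda^*}$ is $S^\mu\otimes\sgn$ \cite[Theorems 8.15 and 11.5]{James78}. Hence
$$D^\lambda\hookrightarrow S^\mu\subseteq Y^\mu\subseteq M^\mu.$$
As $\mu$ has $\lambda_1^*$ rows, $M^\mu$ lies in a tensor space with $A(\lambda)$ letters. As $\mu'$ is $p$-regular, $Y^\mu$ is projective. The same argument applies to $D^\lambda\otimes\sgn=D^{\lambda^*}$.
\end{proof}

Since $D^\lambda$ occurs in $S^\mu$, the partition $\lambda$ dominates $\mu$. Thus $n\le\mu_1\mu_1'\le\lambda_1\lambda_1^*$, and so $A(\lambda)\ge\sqrt n$.

\subsection{Antisymmetric tensors}

\begin{proposition}\label{prop:sign}
Let $p\neq2$ and let $W$ be a submodule of $T$. Let $W_j^-$ be the subspace on which $S_j$ acts by the sign character. For $0\le j<n$,
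$$\dim W^-_{j+1}\le\frac1{j+1}\left(1+\frac{jA}{n-j}\right)\dim W_j^-.$$
If $W$ is $A$-narrow, the same inequality holds for the spaces of invariants $W^{S_j}$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:tool} to $Z=W_j^-$ and $I=\{1,\dots,j\}$, and put $J=I\cup\{x\}$. Let $Y\subseteq Z$ consist of the vectors which are antisymmetric in $J$, so that $\dim Y=\dim W_{j+1}^-$. The same degeneration turns $Y$ into a subspace $Y'\subseteq Z'$. It is graded by the $J$-content, and by Lemma \ref{lem:initial}(b) it consists of tensors antisymmetric in $J$.

Let $Y'_\alpha\subseteq Z'_\alpha$ be the pieces of content $\alpha$. If $Y'_\alpha\neq0$, then $\alpha$ consists of $j+1$ distinct letters. For each of these letters $c$, an antisymmetric tensor of content $\alpha$ is determined by its projection to $T[w_x=c]$. By \eqref{eq:proj},
$$(j+1)\dim Y'_\alpha\le\sum_c\rk_{Z'_\alpha}(w_x=c)\le\dim Z'_\alpha+\spr_x(Z'_\alpha).$$
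Summing over $\alpha$ proves the first assertion. The second is the first applied to $W\otimes\sgn$.
\end{proof}

\subsection{Repeated letters}

\begin{proposition}\label{prop:ties}
Let $J$ be a set of $N\ge2$ positions and let $Z$ be an $S_J$-stable subspace of an $A$-narrow module. Let $x,y\in J$ be distinct. Every $\{x,y\}$-degeneration $Z'$ of $Z$ satisfies
$$\rk_{Z'}(w_x=w_y)\le\spr_x(Z')+\frac{A}{N-1}\dim Z.$$
\end{proposition}

\begin{proof}
Put $d=\dim Z$, $\tau=(x\,y)$ and $\rho=\rk_{Z'}(w_x=w_y)$. Let $Q$ be the operator which is the identity on $T[w_x\le w_y]$ and acts as $\tau$ on $T[w_x>w_y]$. Its kernel is $(1-\tau)T$. We claim that
\begin{equation}\label{eq:QZ}
\dim QZ\le\frac d2\left(1+\frac A{N-1}\right).
\end{equation}
For $p\ne2$ we have $\dim QZ=\dim Z^\tau$, and \eqref{eq:QZ} is Proposition \ref{prop:sign} with $j=1$. For $p=2$ the space $Z$ lies in a projective module $P\subseteq T$, so $Z^\tau\subseteq P^\tau=(1-\tau)P\subseteq\ker Q$. Since $(1-\tau)^2=0$, we have $\dim Z^\tau\ge d/2$, and \eqref{eq:QZ} follows again.

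Degenerate $Z'$ by an injective function of the $\{x,y\}$-content which is larger on the words with $w_x=w_y$ than on all other words. The result is $Z''=Z_0\oplus\bigoplus_{b<c}Z_{bc}$. Here $Z_0\subseteq T[w_x=w_y]$ has dimension $\rho$, and $Z_{bc}$ is the piece of content $\{b,c\}$. Each $Z_{bc}$ is $\tau$-stable, so \eqref{eq:inter} gives
$$2\dim\big(Z_{bc}\cap T[w_x=b]\big)\ge\dim Z_{bc}-\spr_x(Z_{bc}).$$
The operator $Q$ is the identity on $Z_0$ and on these intersections. By Lemma \ref{lem:initial}(b),
$$\dim QZ\ge\dim QZ''\ge\rho+\tfrac12\big(d-\rho-\spr_x(Z')\big).$$
Comparison with \eqref{eq:QZ} finishes the proof.
\end{proof}

\section{Technical estimates}\label{sec:technical}

The letter $C$ denotes absolute constants, at least $1$, which may change from line to line. In Sections \ref{sec:norm} and \ref{sec:powersums} we fix an $A$-narrow $\Bbbk S_n$-module $V\ne0$ and an integer $l\ge2$ such that
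\begin{equation}\label{eq:l}
\frac An\le\frac1l,\qquad 8l^3\le p.
\end{equation}

\subsection{A seminorm on symmetric functions}\label{sec:norm}
We write $\hh_j,\ee_j,\pp_j,\sch_\nu$ for the complete, elementary, power sum and Schur symmetric functions, with real coefficients. Define a linear form $\Phi$ on symmetric functions of degree $n$ by
$$\Phi(\hh_\alpha)=\frac{\dim V^{S_\alpha}}{\dim V}\qquad(\alpha\vdash n),$$
where $S_\alpha$ is the Young subgroup. For $f$ homogeneous of degree $s<n$ put $\Phi(f)=\Phi(f\,\hh_1^{n-s})$.

Let $\PP$ be the cone of non-negative combinations of products of the functions $\hh_j$ (with arbitrary $j$) and $\sch_\nu$ (with $|\nu|<p$). It is closed under multiplication.

\begin{lemma}\label{lem:Phi}
The form $\Phi$ is non-negative on the homogeneous elements of $\PP$ of degree at most $n$. If $\pi$ is $p$-regular and its non-trivial cycles have lengths $k_1,\dots,k_r$, then $\Phi(\pp_{k_1}\cdots\pp_{k_r})=\varphi_V(\pi)$.
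\end{lemma}

\begin{proof}
Suppose that $|\nu^i|<p$ for all $i$. The group $\prod_i S_{|\nu^i|}$ has order prime to $p$. Placed on positions disjoint from those of $S_\alpha$, it acts semisimply on $V^{S_\alpha}$. By the Jacobi--Trudi identity, $\dim V\cdot\Phi(\hh_\alpha\prod_i\sch_{\nu^i})$ is the multiplicity in $V^{S_\alpha}$ of the outer tensor product of the modules $S^{\nu^i}$. This proves positivity.

The decomposition of the modules $M^\alpha$ into Young modules is unitriangular. Hence $\Phi$ sends the Frobenius characteristic of the ordinary character of $Y^\mu$ to $\dim\Hom(Y^\mu,V)/\dim V$. Every indecomposable projective module $P$ is a summand of $M^{(1^n)}$ and thus a Young module. If $\Psi$ is its ordinary character, Brauer's orthogonality relations give
$$\Phi\Big(\sum_\rho\frac{\Psi(\rho)}{z_\rho}\pp_\rho\Big)=\frac{\dim\Hom(P,V)}{\dim V}=\sum_\rho\frac{\Psi(\rho)}{z_\rho}\varphi_V(\rho).$$
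Here $\rho$ runs over the $p$-regular cycle types and $z_\rho$ is the order of the centralizer. The characters $\Psi$ span all functions on these cycle types, so $\Phi(\pp_\rho)=\varphi_V(\rho)$.
\end{proof}

An \emph{admissible monomial} is a product of factors $\hh_j$ (with arbitrary $j$) and $\ee_j$ (with $j<p$). We give a factor of degree $j\ge2$ the \emph{cost}
$$\vartheta_j=e^l\,(6/l)^j,$$
and we give $\hh_1=\ee_1$ the cost $1$. Note that $\vartheta_0,\vartheta_1\ge1$, so a factor of any degree $j$ costs at most $\vartheta_j$. The cost of a monomial is the product of the costs of its factors.

\begin{lemma}\label{lem:cost}
The value of $\Phi$ on an admissible monomial of degree at most $n$ does not exceed its cost.
\end{lemma}

\begin{proof}
We may omit the factors $\hh_1$. Let $s$ be the remaining degree. The value in question is the relative dimension of a subspace of $V$ defined by symmetry or antisymmetry on disjoint blocks of positions.

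Impose these conditions block by block, one position at a time. After each completed block we have an $A$-narrow module for the unused positions. Suppose that we add the $i$-th position to a block when $N$ positions are still unused. By Proposition \ref{prop:sign}, the dimension is multiplied by at most
$$\frac1i+\frac AN\le\frac nN\left(\frac1i+\frac1l\right).$$
The product of the factors $n/N$ is $n^s/\big(n(n-1)\cdots(n-s+1)\big)\le e^s$. For a block of size $j$,
$$\prod_{i=1}^j\left(\frac1i+\frac1l\right)\le\left(\frac2l\right)^j\prod_{i\le\min(j,l)}\frac li\le\left(\frac2l\right)^je^l.$$
Since $2e<6$, the lemma follows.
\end{proof}

For a homogeneous symmetric function $f$, consider the non-negative combinations $g$ of admissible monomials of the same degree such that $g+f\in\PP$ and $g-f\in\PP$. Let $\|f\|$ be the infimum of their costs, with cost extended linearly. This is a seminorm. It is submultiplicative, because
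$$2(gg'\pm ff')=(g+f)(g'\pm f')+(g-f)(g'\mp f').$$
It is also monotone: if $F\pm f\in\PP$ for both signs, then $\|f\|\le\|F\|$. By Lemmas \ref{lem:Phi} and \ref{lem:cost},
\begin{equation}\label{eq:norm}
|\Phi(f)|\le\|f\|\qquad\text{whenever }\deg f\le n.
\end{equation}

\subsection{Estimates for power sums}\label{sec:powersums}
We treat in turn one long cycle, many short cycles and few short cycles.

\begin{lemma}\label{lem:long}
If $k\ge l$, then $\|\pp_k\|\le(C/l)^k$.
\end{lemma}

\begin{proof}
Let $H(t)=\sum_{j\ge0}\hh_jt^j$. The inverse of $H$ involves the inadmissible functions $\ee_j$ with $j\ge p$. We use instead its truncation $G(t)=\sum_{i<l}(-1)^i\ee_it^i$. Then $GH=1+R$, where
$$R(t)=\sum_{d\ge l}R_dt^d,\qquad R_d=\sum_{i<l}(-1)^i\ee_i\hh_{d-i}.$$
For $d\ge l$ we have $\|R_d\|\le l\,e^{2l}(6/l)^d\le(90/l)^d$. Now
$$\sum_{k\ge1}\pp_kt^k=\frac{tH'}{H}=tH'G\sum_{u\ge0}(-R)^u.$$
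Thus $\pp_k$ is a sum of terms $\pm j\,\hh_j\ee_iR_{d_1}\cdots R_{d_u}$. They are indexed by some of the compositions $(j,i+1,d_1,\dots,d_u)$ of $k+1$, so there are at most $2^k$ of them. Each has seminorm at most $k\,e^{2l}(90/l)^k$. As $l\le k$, this proves the lemma.
\end{proof}

In the next two lemmas $\rho$ is a non-empty partition of $s$ with $r$ parts, all at least $2$. We put $q=s-r$, so that $s\le2q$.

\begin{lemma}\label{lem:dense}
If $l^2\le s\le3l^2$, then $\|\pp_\rho\|\le(C/l)^q$.
\end{lemma}

\begin{proof}
Note that $s<p$. Let $\nu\vdash s$. We cut $\nu$ along its diagonal hooks, as in \cite{LS}: remove the first row, then the first column of what is left, and so on. This takes at most $2\sqrt s$ steps. By Pieri's rule, $\sch_\nu$ occurs in the corresponding product of functions $\hh_j$ and $\ee_j$. Since $l\le\sqrt s$,
$$\|\sch_\nu\|\le e^{2l\sqrt s}(6/l)^s\le(6e^2/l)^s.$$
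The Schur expansion of $\pp_\rho$ has at most $2^s$ terms. Its coefficients are character values, bounded by $\sqrt{z_\rho}\le s^{r/2}\le(2l)^r$. Therefore $\|\pp_\rho\|\le C^sl^{r-s}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $s<l^2$ and $m=l^3$, then $\|\pp_\rho\,\hh_1^{m-s}\|\le(C/l)^q$.
\end{lemma}

\begin{proof}
We have $m<p$ and
$$\pp_\rho\,\hh_1^{m-s}=\sum_{\nu\vdash m}\chi^\nu(\rho)\,d_\nu\sch_\nu,\qquad \hh_1^m=\sum_{\nu\vdash m}d_\nu\sch_\nu,$$
where $\chi^\nu$ is the normalized ordinary character and $d_\nu$ is its degree. Put $y(\nu)=\max(\nu_1,\nu_1')$ and $x=125\,l^2$.

We first bound the contribution of long rows and columns. The argument is a form of the first moment bound for increasing subsequences \cite{Hammersley}. If $\nu_1=y$, the complex irreducible representation $\nu$ has a non-zero space of $S_y$-invariants, and it is spanned by the $\binom my$ translates of that space. So $d_\nu$ is at most $\binom my$ times the coefficient of $\sch_\nu$ in $\hh_y\hh_1^{m-y}$. Columns are treated in the same way with $\ee_y$. For $x<y\le m$ we obtain
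\begin{align*}
\Big\|\sum_{y(\nu)=y}d_\nu\sch_\nu\Big\|&\le\binom my\big\|(\hh_y+\ee_y)\hh_1^{m-y}\big\|\\
&\le2\left(\frac{em}{y}\right)^ye^l\left(\frac6l\right)^y\le2\left(\frac{6e^2l^2}{y}\right)^y\le2e^{-y}.
\end{align*}

Since $q\le x/2$, the F\'eray--\'Sniady inequality \eqref{eq:FS} gives
$$|\chi^\nu(\rho)|\le\left(\frac{a_0\max(x,y(\nu))}{m}\right)^q.$$
Also $(y/x)^q\le e^{qy/x}\le e^{y/2}$. Using $\|\hh_1^m\|\le1$ for the terms with $y(\nu)\le x$, we conclude that
\[
\|\pp_\rho\,\hh_1^{m-s}\|\le\left(\frac{a_0x}{m}\right)^q\Big(1+2\sum_{y>x}e^{-y/2}\Big)\le2\left(\frac{125\,a_0}{l}\right)^q.\qedhere
\]
\end{proof}

\subsection{Estimates for a single cycle}
From now on the assumption \eqref{eq:l} is dropped and $p$ is arbitrary.

\begin{lemma}\label{lem:cycle}
Let $W\ne0$ be an $A$-narrow $\Bbbk S_n$-module and let $\gamma$ be a $p$-regular cycle of length $k$, where $2\le k\le n/2$. Then $|\varphi_W(\gamma)|\le2k^3A/n$.
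\end{lemma}

\begin{proof}
Let $d=\dim W$ and $\sigma=(k-1)A/(n-k+1)$, so that $A/(n-1)\le\sigma\le2kA/n$. Theorem \ref{thm:tool} provides a set $J$ of $k$ positions and a $J$-degeneration $W'$ of $W$, graded by the $J$-content. It is an $S_J$-module with the same Brauer character as $W$. By symmetry $\spr_x(W')\le\sigma d$ for every $x\in J$. We may take $\gamma$ in $S_J$.

By Proposition \ref{prop:ties}, the pieces whose content has a repeated letter have total dimension at most
$$\sum_{\{x,y\}\subseteq J}\rk_{W'}(w_x=w_y)\le k(k-1)\sigma d.$$

Let $X$ be a piece whose content has $k$ distinct letters, the largest being $c$. The numbers $u=\rk_X(w_x=c)$ and $u_0=\dim(X\cap T[w_x=c])$ do not depend on $x\in J$. We have $\dim X\le ku$. Moreover $u-u_0\le\spr_x(X)$, since $u-u_0$ is the summand with index $c$ in \eqref{eq:spread}. Hence the submodule $\bigoplus_{x\in J}\big(X\cap T[w_x=c]\big)$ has codimension at most $k\spr_x(X)$ in $X$. Its summands are permuted cyclically by $\gamma$, so its Brauer character vanishes at $\gamma$.

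Altogether $W'$ has a submodule of codimension at most $k^2\sigma d$ whose Brauer character vanishes at $\gamma$.
\end{proof}

For very long cycles we use a cruder estimate. Let $q=3$ if $p=2$, and $q=2$ otherwise. Let $u\ge1$ and $L=8^u$, and let $\gamma=(1,2,\dots,k)$ be $p$-regular with $k\ge6L$. Consider the disjoint $q$-cycles
$$t_i=\big(i,\ i+2L,\ \dots,\ i+2(q-1)L\big),\qquad1\le i\le2L.$$
Any $\Bbbk S_k$-module $N$ is the direct sum of their joint eigenspaces. Call a joint eigenvalue \emph{exceptional} if $t_1,\dots,t_u$ all act as $1$, or if no $u$ consecutive elements among $t_1,\dots,t_L$ all act as $1$. Let $N_{\mathrm{ex}}$ be the sum of the exceptional eigenspaces.

\begin{lemma}\label{lem:marker}
For every $\Theta\ge1$,
$$|\Br_N(\gamma)|\le\Theta\dim N_{\mathrm{ex}}+\sqrt{2/\Theta}\,\dim N.$$
\end{lemma}

\begin{proof}
The projector $\Pi$ onto $N_{\mathrm{ex}}$ is a polynomial in $t_1,\dots,t_L$, and $\gamma t_i\gamma^{-1}=t_{i+1}$ for $i<2L$. Every joint eigenspace lies in the image of one of the projectors $\gamma^i\Pi\gamma^{-i}$ with $0\le i<L$. Indeed, if a run of $u$ eigenvalues $1$ starts at $t_{i+1}$ for such an $i$, we use this $i$, and otherwise we use $i=0$.

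An eigenvector of $\gamma$ killed by $\Pi$ would be killed by all these projectors. So $\Pi$ is injective on each eigenspace of $\gamma$, and every eigenvalue of $\gamma$ has multiplicity at most $\dim N_{\mathrm{ex}}$.

All generators of $\langle\gamma\rangle$ are conjugate in $S_k$. Thus the primitive $d$-th roots of unity have a common multiplicity $m_d$. Their complex lifts sum to $0$ or $\pm1$, whence $|\Br_N(\gamma)|\le\sum_dm_d$. The terms with $d\le\Theta$ contribute at most $\Theta\dim N_{\mathrm{ex}}$. There are at least $\sqrt{d/2}$ primitive $d$-th roots, so the other terms contribute at most $\sqrt{2/\Theta}\,\dim N$.
\end{proof}

\section{Asymptotics of Brauer characters}\label{sec:asymptotics}

In this section $A=A(\lambda)$, and $V=D^\lambda$ is realized as an $A$-narrow module by Lemma \ref{lem:narrow}.

\subsection{Upper bound with the full exponent: proof of Theorem \ref{thm:main}}

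\begin{proof}
Let $l=\lfloor\min(n/A,\,p^{1/3}/2)\rfloor$. If $l\le1$, the maximum in the theorem exceeds $1/4$, and any $a\ge4$ will do. Otherwise \eqref{eq:l} holds, $8l^3\le n$, and $1/l\le4\max(A/n,p^{-1/3})$. It remains to show that $|\varphi^\lambda(\pi)|\le(C/l)^{|\pi|}$.

Call a non-trivial cycle of $\pi$ long if its length is at least $l$, and short otherwise. Let $s_1$ be the total length of the long cycles. Let $\rho\vdash s_0$ list the lengths of the short ones, and let $q$ be their contribution to $|\pi|$. By Lemma \ref{lem:Phi},
$$\varphi^\lambda(\pi)=\Phi\Big(\pp_\rho\prod_k\pp_k\Big),$$
where $k$ runs over the lengths of the long cycles. We apply \eqref{eq:norm} and submultiplicativity. By Lemma \ref{lem:long}, a long cycle contributes at most $(C/l)^k\le(C^2/l)^{k-1}$. If $s_0>0$, there are three cases.

Suppose that $s_0\ge l^2$. Group the short cycles greedily into sets of total length in $[l^2,l^2+l)$, and add what is left over to the last set. Each set now has total length in $[l^2,3l^2]$, so Lemma \ref{lem:dense} gives $\|\pp_\rho\|\le(C/l)^q$.

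Suppose that $s_0<l^2$ and $s_1\le n-l^3$. Replacing $\pp_\rho$ by $\pp_\rho\hh_1^{l^3-s_0}$ keeps the degree at most $n$ and does not change the value of $\Phi$. Lemma \ref{lem:sparse} gives the factor $(C/l)^q$.

Finally, suppose that $s_0<l^2$ and $s_1>n-l^3$. Then $l^3\le s_1\le2|\pi|$. Since $\hh_1^{s_0}\pm\pp_\rho\in\PP$,
$$\|\pp_\rho\|\le1\le l^{-q}\,l^{l^2}\le l^{-q}e^{l^3}\le l^{-q}e^{2|\pi|}.$$

In every case the product of the factors is at most $(C/l)^{|\pi|}$.
\end{proof}

\subsection{Upper bound in every characteristic: proof of Theorem \ref{thm:allp}}
As in de Finetti's theorem, we replace each cycle by an average of many disjoint copies.

\begin{proof}[Proof of \eqref{eq:short}]
Let $k_1,\dots,k_r$ be the lengths of the non-trivial cycles. We may assume that $r\ge1$ and $n\ge4Kr$. Put $M=\lfloor n/(2Kr)\rfloor\ge n/(4Kr)$. Choose disjoint cycles $g_{ij}$ of length $k_i$, for $i\le r$ and $j\le M$. Together they move at most $n/2$ points.

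Pick a joint eigenspace of these cycles in $V$ at random, with probability proportional to its dimension. Let $X_{ij}$ be the complex root of unity which lifts the eigenvalue of $g_{ij}$, and let $\bar X_i=\frac1M\sum_jX_{ij}$. Every product $g_{1j_1}\cdots g_{rj_r}$ is conjugate to $\pi$, so
$$\varphi^\lambda(\pi)=\E\big[\bar X_1\cdots\bar X_r\big].$$

Reveal the variables $X_{ij}$ in lexicographic order. Conditioning on those already revealed selects a joint eigenspace, which is an $A$-narrow module for at least $n/2$ remaining positions. By Lemma \ref{lem:cycle}, the conditional mean of the next variable has modulus at most $4K^3A/n$. After subtracting the conditional means we obtain orthogonal martingale differences of variance at most $1$. Therefore
\begin{equation}\label{eq:average}
\E\Big[\,|\bar X_i|\ \Big|\ X_{i'j}:i'<i,\ j\le M\Big]\le\frac{4K^3A}{n}+\frac1{\sqrt M}\le\frac{4K^3A}{n}+2\sqrt{\frac{Kr}{n}}.
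\end{equation}
Applying this for $i=r,r-1,\dots,1$ proves \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:allp}]
Put $x=\max(A,|\pi|)/n$. By enlarging $a$ we may assume that $x$ is smaller than any given absolute constant. Let $K=\lfloor x^{-1/8}\rfloor$. Let $u$ be the largest integer with $6\cdot8^u\le K$, and let $\Theta=(4/3)^u$.

For the cycles of length at most $K$ we introduce copies $g_{ij}$ and averages $\bar X_i$ as above. The bound \eqref{eq:average} is at most $6x^{1/4}$. The longer cycles $\gamma_1,\gamma_2,\dots$ move at most $2|\pi|\le n/4$ points, and we place them away from all the $g_{ij}$.

Inside the support of each $\gamma_h$ take the elements $t_i$ of Lemma \ref{lem:marker}, and include their eigenvalues among our random variables. Let $\mathcal E_h$ be the event that these eigenvalues are exceptional, and put
$$Y_h=\Theta\,1_{\mathcal E_h}+\sqrt{2/\Theta}.$$
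A joint eigenspace of the $g_{ij}$ is a module for the product of the symmetric groups on the supports of the $\gamma_h$. Its composition factors are outer tensor products. Applying Lemma \ref{lem:marker} to each tensor factor and summing, we get
$$|\varphi^\lambda(\pi)|\le\E\Big[\prod_i|\bar X_i|\prod_hY_h\Big].$$

Reveal the eigenvalues of the elements $t_i$ one by one, after those of the $g_{ij}$. At least $n/4$ positions always remain, so by Lemma \ref{lem:cycle} each conditional mean has modulus at most $216x\le1/8$. Hence each $t_i$ acts as $1$ with conditional probability between $1/4$ and $2/3$. Given everything revealed before we reach $\gamma_h$, the probability of $\mathcal E_h$ is therefore at most
$$(2/3)^u+(1-4^{-u})^{\lfloor8^u/u\rfloor}\le2\,(2/3)^u,$$
because $u$ is large. So the conditional mean of $Y_h$ is at most $4(8/9)^u$.

Every non-trivial cycle thus contributes a factor at most $Cx^b$, with an absolute constant $b>0$. This is \eqref{eq:allp}.
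\end{proof}

\subsection{Restrictions are almost free: proof of Theorem \ref{thm:free}}

\begin{proof}
Let $l=\lceil(mn/A)^{1/3}\rceil$. The assumption $\eta<1$ implies that $\max(m,2)\le l\le n/4$.

Fix a simple $\Bbbk S_m$-module $D$ and let $S_m$ act diagonally on $D^*\otimes T$. For $1\le j\le m$ put
$$Z_j=\Big(\sum_{g\in S_j}g\Big)(D^*\otimes V).$$
We will show that for $j<m$,
\begin{equation}\label{eq:step}
(j+1)\dim Z_{j+1}\ge\Big(1-\frac\eta m\Big)\dim Z_j.
\end{equation}

Write $Z=Z_j$ and $d=\dim Z$. Then $Z_{j+1}=RZ$, where $R=1+\sum_{i\le j}(i,\,j+1)$ acts diagonally. Apart from this operator, we let permutations act only on the positions, and we absorb $D^*$ in $U$. For this action $D^*\otimes V$ is $A$-narrow, and $Z$ is stable under all permutations of the positions greater than $j$.

Let $J=\{j+1,\dots,j+l\}$ and $\tilde J=\{1,\dots,j+l\}$. Apply Theorem \ref{thm:tool} to $Z$ with $I=\{1,\dots,j+l-1\}$. By symmetry we may suppose that $x=j+l$. We obtain a $\tilde J$-degeneration $Z'$ which is $S_J$-stable and graded by the $\tilde J$-content. Put $\sigma=4lA/n$. By Theorem \ref{thm:tool} and Proposition \ref{prop:ties},
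$$\spr_y(Z')\le\sigma d,\qquad\rk_{Z'}(w_y=w_z)\le2\sigma d\qquad(y,z\in J,\ y\neq z).$$

For $y\in J$ let $\mathcal R_y$ be the set of words in which the letter $w_y$ occurs at another position of $\tilde J$. The number $\rho=\dim(Z'\cap T[\mathcal R_y])$ does not depend on $y$. Any base $B$ of $Z'$ has at least $\rho$ elements in each $\mathcal R_y$, and at most $2\sigma d$ elements with $w_y=w_z$. A word with $v$ pairs of equal letters inside $J$ belongs to at most $j+2v$ of the sets $\mathcal R_y$. Summing over $B$ gives
$$l\rho\le jd+2l(l-1)\sigma d.$$

Let $Z^\circ$ be the sum of the spaces $X\cap T[w_{j+1}=c]$, where $X$ is a piece of $Z'$ and the letter $c$ occurs exactly once in the content of $X$. By \eqref{eq:inter},
$$\dim Z^\circ\ge d-\sigma d-\rho\ge\Big(1-\frac ml-\frac{8l^2A}{n}\Big)d\ge\Big(1-\frac\eta m\Big)d.$$

Degenerate $Z^\circ$ by an injective function of the $\{1,\dots,j+1\}$-content. The result $Z''$ is graded by this content and by $w_{j+1}$, and in its words the letter $w_{j+1}$ differs from $w_1,\dots,w_j$. The operator $R$ is injective on each piece of this double grading, because only the term $1$ of $R$ leaves the letter $w_{j+1}$ in place. It preserves the content, and there are at most $j+1$ pieces of any given content. So $\dim RZ''\ge\dim Z''/(j+1)$.

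All the weights used are $S_{j+1}$-invariant. By Lemma \ref{lem:initial}(b),
$$\dim RZ\ge\dim RZ'\ge\dim RZ^\circ\ge\dim RZ''.$$
This proves \eqref{eq:step}, and hence
$$\dim Z_m\ge(1-\eta)\,\frac{\dim D\,\dim V}{m!}.$$

By Higman's criterion, $Z_m$ is the space of $S_m$-homomorphisms $D\to V$ which factor through a projective module. Such a map extends to the injective hull $P(D)$ of $D$, and if it is non-zero the extension is a split injection. So $\dim Z_m$ is the multiplicity of $P(D)$ as a direct summand of $V$. The free module of rank one is $\bigoplus_DP(D)^{\dim D}$, and the theorem follows.
\end{proof}

\subsection{Concluding remarks}\label{sec:remarks}
The base $A(\lambda)/n$ has the correct order. The partition $\lambda=(p-1)\cdot(u,u-1,\dots,1)$ is a $p$-core, so $D^\lambda=S^\lambda$, $\lambda^*=\lambda'$ and $A(\lambda)/n=2/(u+1)$. Fix $u\ge2$ and let $p\to\infty$. By \cite{VK}, the value at a $k$-cycle tends to
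$$\sum_{i=1}^u\left(\frac{2i}{u(u+1)}\right)^k\ge\frac1{k+1}\left(\frac{A(\lambda)}{n}\right)^{k-1}.$$
If instead $p$ is fixed and odd and $u\to\infty$, Frobenius' formula shows that the value at a transposition is asymptotic to $\frac{2(p-2)}{3(p-1)}\cdot\frac{A(\lambda)}n$.

We have not determined whether the term $p^{-1/3}$ can be removed from Theorem \ref{thm:main}. For a fixed prime, our results give one power of $A(\lambda)/n$ for a fixed $k$-cycle, against $k-1$ powers in characteristic zero. The loss in Theorem \ref{thm:main} comes from the cone $\PP$, which we could allow to contain all Schur functions only in degrees less than $p$.

\end{document}
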